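# Curvature homogeneous four-manifolds of cohomogeneity one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verdiani and Ziller classified the complete, simply connected, curvature homogeneous four-manifolds of cohomogeneity one: they are symmetric spaces or Tsukada's example. We give a short proof based on the Bianchi identity and the Bochner formula. The original statement needs one correction, since it fails for two actions on $\mathbb R\times S^3$. We prove it for every other action of a compact connected group.

## Introduction

A Riemannian manifold is *curvature homogeneous* if its curvature tensors at any two points correspond under a linear isometry of the tangent spaces.

Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. Let $X_1,X_2,X_3$ be a basis of $\mathfrak{su}(2)$ with $[X_i,X_j]=X_l$, and let $\eta_i$ be the dual left-invariant forms. Tsukada [Ts] found a complete, curvature homogeneous, inhomogeneous metric on a plane bundle over $\mathbb{RP}^2$:
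$$
dt^2+(e^t-e^{-t})^2\eta_1^2+e^{2t}\eta_2^2+e^{-2t}\eta_3^2 .\tag{T}
$$
By *Tsukada's example* we mean its simply connected double cover, up to scaling.

**Theorem.** *Let a compact Lie group $G$ act isometrically with cohomogeneity one on a complete, simply connected, curvature homogeneous four-manifold $M$. Suppose that $M$ is not diffeomorphic to $\mathbb R\times S^3$. Then $M$ is a symmetric space or Tsukada's example.*

This is Theorem A of Verdiani and Ziller [VZ], except that they do not exclude $\mathbb R\times S^3$, the case with no singular orbit. **The exclusion is necessary.** The product of $\mathbb R$ with a non-round Berger sphere is homogeneous, hence curvature homogeneous, and $SU(2)$ and $U(2)$ act on it with cohomogeneity one. It is neither symmetric nor Tsukada's example.

The only other compact connected group acting effectively with cohomogeneity one on $\mathbb R\times S^3$ is $SO(4)$, which is covered in Section 5. So we prove the statement of [VZ] for every action of a connected group for which it is true. Section 5 also classifies the diagonal curvature homogeneous metrics on $\mathbb R\times S^3$. We do not classify the non-diagonal ones.

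**Previous work.** The only earlier proof I know is that of [VZ]. It lists the group diagrams and their smoothness conditions, and uses the normalizer to reduce to diagonal metrics. It then solves polynomial systems for the possible combinations of trigonometric, hyperbolic and linear coefficients, leaving the longest cases to the reader. The reduction to diagonal metrics is not valid in general; see the final remark.

**What is new.** The proof below treats all invariant metrics at once and uses none of those steps. A circle of isometries with an isolated fixed point forces the curvature operator to be scalar on a plane of self-dual forms. Three short lemmas then show that either $\nabla R=0$, or the curvature operator is a multiple of the identity plus a term of rank one. In the second case the Jacobi equation gives (T). The largest computation is one system of four linear equations.

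The techniques have precedents. Weitzenböck formulas were applied to curvature homogeneity by Tricerri and Vanhecke [TV] and by Derdziński [De]. The Bianchi identity for four-manifolds with $J$-invariant Ricci tensor is studied in [AD]. The nullity foliation of Section 4 is central to [Ts] and [BFZ]. No result of these papers, or of [VZ], is used in the proof.

## 1. A circle with an isolated fixed point

We may assume that $G$ is connected and acts effectively. We use the basic structure of cohomogeneity one actions [AB, Ch. 6]:

- A simply connected $M$ is either a vector bundle over an orbit, or a compact union of two disc bundles over orbits $B_0,B_1$.
- At a point of a non-principal orbit, the isotropy group is transitive on the unit normal sphere.
- A geodesic normal to one orbit meets all orbits, always orthogonally.

In the vector bundle case the base is simply connected. It is not $S^3$, by hypothesis, so it is a point or $S^2$. In the compact case, $\chi(B_0)+\chi(B_1)=\chi(M)\ge2$. So in both cases some orbit $B$ is a point, $S^2$ or $\mathbb{RP}^2$. Fix $p\in B$ and a unit speed geodesic $\gamma$ normal to $B$ with $\gamma(0)=p$.

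If $B$ is a point, then $G\subset SO(4)$ is transitive on $S^3$, so it contains an $SU(2)$ acting on $T_pM=\mathbb C^2$ in the standard way. Let $C$ be a maximal torus of this $SU(2)$, and put $k=1$.

If $B$ is a surface, then $G$ acts on it through $SO(3)$, so some homomorphism $SU(2)\to G$ gives a transitive action on $B$. A maximal torus $C\subset SU(2)$ fixes $p$. It rotates $T_pB$ with speed $1$ and the normal plane with some speed $k\ge0$.

**The case $k=0$.** Here $G$ is locally $SU(2)\times S^1$, where $S^1$ rotates the normal plane, and $C$ fixes $\gamma$. On the principal part the metric is therefore locally $dt^2+f(t)^2g_{S^2}+h(t)^2d\theta^2$, with $f(0)>0$, $f'(0)=h(0)=0$ and $h'(0)\neq0$. The eigenvalues of the curvature operator are
$$
K=\frac{1-f'^2}{f^2},\qquad -\frac{f''}{f},\qquad -\frac{f'h'}{fh},\qquad -\frac{h''}{h},
$$
and they are constant. If $f$ is constant, $M$ is locally a product of surfaces of constant curvature. Otherwise, differentiating $1-f'^2=Kf^2$ shows that the second eigenvalue is $K$. Letting $t\to0$ shows that the third is $K$. Then $h$ is proportional to $f'$, so the fourth is $K$ too. In both cases $M$ is symmetric.

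**From now on $k>0$.** Then $SU(2)$ has the same orbits as $G$, and we take $G=SU(2)$. Choose an orthonormal coframe $\theta^1,\dots,\theta^4$ at $p$ such that $C$ acts on $\xi=\theta^1+i\theta^2$ and $\zeta=\theta^3+i\theta^4$ by
$$
(\xi,\zeta)\mapsto(e^{is}\xi,\ e^{iks}\zeta).
$$
If $k\neq1$, then $T_pB=\ker\zeta$. If $k=1$, we may change the coframe by any element of $U(2)$, and some element of $C$ acts on $T_pM$ as $-\mathrm{Id}$.

Call an orthonormal coframe *adapted* if it is joined to the chosen one by a path of orthonormal coframes along which the components of $R$ are constant. By curvature homogeneity, the adapted coframes form a smooth principal bundle over $M$. It is $G$-invariant because $G$ is connected, and its fibres are connected because $M$ is simply connected. We always work in local adapted coframes.

Call a tensor field *canonical* if it has the same components in all adapted coframes. Canonical tensors are $G$-invariant. Since the fibres are connected, a tensor determined algebraically by $R$ up to sign is canonical.

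Put
$$
\pi=\theta^1\wedge\theta^2,\quad \nu=\theta^3\wedge\theta^4,\quad \omega=\pi+\nu,\quad\sigma=\pi-\nu,\quad \Omega=\xi\wedge\zeta,\quad P=\xi\wedge\bar\zeta .
$$
Then $\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega$ span $\Lambda^+$, and $\sigma,\operatorname{Re}P,\operatorname{Im}P$ span $\Lambda^-$. Let $E=\ker\pi$.

Let $\mathcal R$ be the curvature operator, normalized to be the identity on the unit sphere. Recall that its diagonal blocks on $\Lambda^+$ and $\Lambda^-$ have equal traces, and that $M$ is Einstein exactly when $\mathcal R$ preserves $\Lambda^+$.

The form $\Omega$ spans the weight space of $C$ of weight $1+k$ in $\Lambda^2\otimes\mathbb C$. Since $\mathcal R_p$ is symmetric and commutes with $C$,
$$
\mathcal R\Omega=\kappa\Omega\quad\text{for a real constant }\kappa. \tag{1}
$$
This holds in every adapted coframe.

## 2. Three lemmas

For any constant $\kappa$, regard $S=\mathcal R-\kappa\,\mathrm{Id}$ as a $\Lambda^2$-valued 2-form. The second Bianchi identity says $d^\nabla S=0$. Equivalently,
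$$
d(S\psi)=\sum_a\tau_a\wedge S\psi_a\qquad\text{whenever}\qquad\nabla\psi=\sum_a\tau_a\otimes\psi_a. \tag{2}
$$

**Lemma 1.** *Let $\omega_1,\omega_2,\omega_3$ be a local orthogonal frame of $\Lambda^+$ or $\Lambda^-$, each of length $\sqrt2$, with $S\omega_2=S\omega_3=0$. Then $\phi=S\omega_1$ is closed. If $\phi\wedge\phi\neq0$, then $\omega_1$ is parallel. If $\phi=c\pi$ with $c\ne0$, then $\nabla_U\omega_1=0$ for all $U\in E$.*

*Proof.* Write $\nabla\omega_1=\tau_2\otimes\omega_2+\tau_3\otimes\omega_3$. Applying (2) to $\omega_1,\omega_2,\omega_3$ gives $d\phi=0$ and $\tau_2\wedge\phi=\tau_3\wedge\phi=0$. If $\phi$ is nondegenerate, this forces $\tau_2=\tau_3=0$. If $\phi=c\pi$, it forces $\tau_2$ and $\tau_3$ to vanish on $E$. ∎

**Lemma 2.** *Suppose $k=1$.*

*(a) A canonical 2-form, scalar or $\Lambda^2$-valued, that is closed and coclosed is parallel.*

*(b) If $M$ is Einstein, or if $\Lambda^+$ or $\Lambda^-$ has a nonzero parallel canonical section, then $\nabla R=0$.*

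*Proof.* (a) For such a form $\psi$, the Bochner formula reads
$$
\tfrac12\Delta|\psi|^2=|\nabla\psi|^2+\langle R*\psi,\psi\rangle,
$$
where $R*\psi$ is a universal bilinear expression. Both $|\psi|^2$ and the last term are constant, so $|\nabla\psi|$ is constant. But $\nabla\psi$ is a tensor of odd order that is invariant under $-\mathrm{Id}$ at $p$. So it vanishes at $p$, and hence everywhere.

(b) Under the second hypothesis $M$ is Kähler, and its Ricci form $\rho$ is closed and canonical. One of $\rho\pm*\rho$ is a constant multiple of the Kähler form, so $\rho$ is coclosed, and parallel by (a). Thus the Ricci tensor is parallel under either hypothesis. By the contracted Bianchi identity $\mathcal R$ is coclosed, and (a) applies to $\mathcal R$. ∎

We also write $X_i$ for the Killing field on $M$ generated by $X_i$.

**Lemma 3.** *Let $\psi$ be a closed $G$-invariant 2-form with $\psi\wedge\psi=0$. Then $\sum_i\psi(X_j,X_l)^2$ is constant along $\gamma$. If $\psi$ restricts to zero on $T_pB$, then $\psi=0$.*

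*Proof.* The pullback of $\psi$ under $(t,g)\mapsto g\gamma(t)$ has the form
$$
\sum_i\big(x_i(t)\,\eta_j\wedge\eta_l+y_i(t)\,dt\wedge\eta_i\big),\qquad x_i=\psi(X_j,X_l).
$$
The hypotheses say $y=-x'$ and $x\cdot y=0$, so $|x|$ is constant. If $x(0)=0$, then $x=y=0$, so $\psi$ vanishes on the dense union of the principal orbits. ∎

## 3. The curvature tensor

Write $\pi\otimes\pi$ for the operator $\psi\mapsto\langle\pi,\psi\rangle\pi$.

**Proposition 4.** *Either $\nabla R=0$, or for a suitable choice of the coframe at $p$,*
$$
\mathcal R=\kappa\,\mathrm{Id}+c\,\pi\otimes\pi,\qquad c\ne0, \tag{3}
$$
*where $\pi$ is canonical and closed, and $\nabla_U\pi=0$ for all $U\in E$.*

*Proof.* By (1) and Lemma 1, the form $\phi=(\mathcal R-\kappa)\omega$ is closed.

### Case I: $\mathcal RP=\kappa'P$ for some allowed choice of coframe.

This always holds if $k\neq1$, since $P$ then spans the weight space of weight $1-k$. By Lemma 1, $\phi'=(\mathcal R-\kappa')\sigma$ is closed too. As $\mathcal R$ is symmetric, there are constants with
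$$
\phi=\mu\omega+\varepsilon\sigma,\qquad\phi'=\varepsilon\omega+\mu'\sigma .
$$

Suppose $\varepsilon=0$. By Lemma 1, either $\mu=0$ or $\omega$ is parallel, so $\mathcal R|_{\Lambda^+}$ is parallel. The same holds on $\Lambda^-$, so $\nabla R=0$.

Suppose $\varepsilon\neq0$. The off-diagonal block of $\mathcal R$ determines $\omega$ and $\sigma$ up to sign, so $\omega,\sigma,\pi,\nu$ are canonical. By Lemma 3, $\nu$ can be closed only if $k=1$. If both $\pi$ and $\nu$ are closed, then $\omega$ is closed and coclosed, and Lemma 2 gives $\nabla R=0$.

Otherwise, the closed constant combinations of $\pi$ and $\nu$ form a line. It contains $\phi$ and $\phi'$, and so does not contain $\omega$. Thus $\omega$ is not parallel, and Lemma 1 gives $\phi\wedge\phi=0$. The line is therefore spanned by $\pi$ or $\nu$. In the latter case $k=1$, and we interchange $\xi$ and $\zeta$.

Now $\mu=\varepsilon=\mu'$, and equality of the traces gives $\kappa=\kappa'$. This is (3) with $c=2\varepsilon$. By Lemma 1, both $\omega$ and $\sigma$ are parallel along $E$, hence so is $\pi$.

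### Case II: there is no such coframe.

Then $k=1$, and we show that $\nabla R=0$. If $\phi=0$, then $M$ is Einstein and Lemma 2 applies. If $\phi\ne0$, then $\omega$ is canonical, being orthogonal to the plane $\Lambda^+\cap\ker(\mathcal R-\kappa)$. If moreover $\phi\wedge\phi\neq0$, Lemmas 1 and 2 apply.

So assume $\phi\neq0=\phi\wedge\phi$. Being $C$-invariant, $\phi_p$ has type $(1,1)$. After a unitary change of coframe, $\phi=c\pi$ with $c\ne0$. Then $\pi$ is closed, $\pi$ and $\sigma$ are canonical, and
$$
\mathcal R=\kappa\,\mathrm{Id}+c\,\pi\otimes\pi+W,
$$
where $W$ is a canonical trace-free symmetric endomorphism of $\Lambda^-$. We have $W\neq0$, since we are not in Case I.

**It suffices to show that $\sigma$ is parallel along $E$.** Indeed, $\omega$ is parallel along $E$ by Lemma 1, so $\pi$ then is too. Hence $d^\nabla(\pi\otimes\pi)=d\pi\otimes\pi+\pi\wedge\nabla\pi=0$, and $W$ is closed. Being anti-self-dual, $W$ is also coclosed, so it is parallel by Lemma 2(a). It has a simple eigenvalue, whose unit eigenform is canonical and parallel. Lemma 2(b) then gives $\nabla R=0$.

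*Step 1: the Bianchi identity.* Use the basis $H=\xi\wedge\bar\xi-\zeta\wedge\bar\zeta=-2i\sigma$, $P=\xi\wedge\bar\zeta$, $Q=\zeta\wedge\bar\xi$ of $\Lambda^-\otimes\mathbb C$. There are a complex 1-form $\chi$ and an imaginary 1-form $\beta$ such that
$$
\nabla H=2\bar\chi\otimes P+2\chi\otimes Q,\qquad
\nabla P=-\beta\otimes P-\chi\otimes H,\qquad
\nabla Q=\beta\otimes Q-\bar\chi\otimes H .
$$
After multiplying $\xi$ by a constant phase, we can write
$$
WH=2wH+2y(P+Q),\qquad WP=yH-wP+xQ,
$$
with constants $w,y\in\mathbb R$ and $x\in\mathbb C$. Here $(x,y)\neq(0,0)$, since we are not in Case I.

By Lemma 1, $d\omega=\tau_2\wedge\operatorname{Re}\Omega+\tau_3\wedge\operatorname{Im}\Omega$ with $\tau_2,\tau_3\in\operatorname{span}(\xi,\bar\xi)$. So $\xi\wedge d\omega=0$. Since $d\sigma=-d\omega$, also $\xi\wedge dH=0$, which means that $\chi$ has no $\bar\zeta$ term. Write
$$
\chi=u_1\xi+\bar u_2\bar\xi+q\zeta,\qquad \beta=u_3\xi+r\zeta-\bar u_3\bar\xi-\bar r\bar\zeta .
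$$
We must prove $q=0$. Identity (2) for $\psi=P$ reads
$$
(y\beta+3w\chi-x\bar\chi)\wedge H+2y(\chi+\bar\chi)\wedge P+(2x\beta+4y\chi)\wedge Q+c\,\chi\wedge\xi\wedge\bar\xi=0 .
$$
Take the coefficients of $\xi\wedge\zeta\wedge\bar\xi$ and $\xi\wedge\zeta\wedge\bar\zeta$, first in this equation and then in its conjugate:
$$
\begin{aligned}
\text{(i)}&& 4yu_1+2xu_3&=yr+(3w+c)q,\\
\text{(ii)}&& 3wu_1-xu_2+yu_3&=-2yq,\\
\text{(iii)}&& 2y(u_1+u_2)&=-yr-\bar xq,\\
\text{(iv)}&& \bar xu_1-3wu_2+yu_3&=-2\bar xr.
\end{aligned}
$$

*Step 2: this linear system implies either $q=0$, or $r=\lambda q$ for a constant $\lambda$.* If $y=0$, then (iii) gives $q=0$. Otherwise divide the equations by $y$, so that we may take $y=1$.

If $x$ is real, subtract (iv) from (ii) and use (iii). This gives $3(w+x)(r+xq)=4(1+x^2)q$, which proves the assertion.

If $x$ is not real, it is enough by linearity to show that every solution with $q=0$ has $r=0$. For such a solution, (ii) and (iii) give $u_3=xu_2-3wu_1$ and $r=-2(u_1+u_2)$. Then (i) and (iv) become
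$$
3(1-xw)u_1+(1+x^2)u_2=0,\qquad 3(w+\bar x)u_1+(3w+4\bar x-x)u_2=0 .
$$
The determinant has imaginary part $-3(4+3w^2+|x|^2)\operatorname{Im}x\neq0$. So $u_1=u_2=r=0$.

*Step 3: if $r=\lambda q$, then $q=0$.* The curvature of $\Lambda^-$ is given by $d^\nabla\nabla P=-F_0\otimes P-F_1\otimes H$, where
$$
F_0=d\beta-2\chi\wedge\bar\chi,\qquad F_1=d\chi+\beta\wedge\chi .
$$
The coefficients of $F_0$ and $F_1$ are components of $R$, so they are constant. Since $\pi$ is closed, $E$ is integrable. On each leaf, $\chi=q\zeta$ and $\beta=\lambda\chi-\bar\lambda\bar\chi$. So on each leaf,
$$
\lambda F_1-\bar\lambda\bar F_1-F_0=2(1+|\lambda|^2)\,|q|^2\,\zeta\wedge\bar\zeta .
$$
Thus $|q|$ is constant on $M$. At $p$, the tensor $\nabla\sigma$ is invariant under $-\mathrm{Id}$, so $\chi_p=0$. Hence $q=0$ everywhere. ∎

## 4. Proof of the Theorem

If $\nabla R=0$, then $M$ is symmetric, being complete and simply connected. So assume (3). Then $M$ is not Einstein, so the isotropy group at $p$ is not transitive on the unit sphere of $T_pM$. Hence $B$ is a surface.

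*The normal plane of $B$ at $p$ is $E_p$.* For $k\neq1$ this holds by the choice of coframe. For $k=1$, the symmetry $-\mathrm{Id}$ shows that $B$ is totally geodesic, so $R(Y,Z)$ preserves $T_pB$ for a basis $Y,Z$ of $T_pB$. Lemma 3 gives $\pi(Y,Z)\ne0$. By (3), the skew endomorphism corresponding to $\pi$ therefore preserves $T_pB$ and is invertible on it. So its image $E_p^\perp$ equals $T_pB$.

Since $\pi$ is parallel along $E$, the leaves of $E$ are totally geodesic. Hence $\gamma$ stays tangent to $E$, and $E$ is parallel along $\gamma$. Choose a parallel orthonormal frame $e_0=\gamma',e_1,e_2,e_3$ with $e_0,e_1\in E$. By (3), the Jacobi equation for fields normal to $\gamma$ is $X''=-\kappa X$.

*The Killing fields along $\gamma$.* Choose the basis $X_i$ so that $X_1$ generates $C$. Then $X_1(0)=0$ and, for the right sign of $e_1$, $X_1'(0)=ke_1$. Invariance under $C$ gives three facts at $p$:

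- $X_2$ and $X_3$ are orthogonal and have the same length $b>0$.
- The linear form $X\mapsto\langle\nabla_{e_0}X,e_1\rangle$ on $\operatorname{span}(X_2,X_3)$ is $C$-invariant, hence zero.
- The mean curvature vector of $B$ is zero.

So $X(0)\mapsto X'(0)$ is a trace-free symmetric endomorphism of $T_pB$, namely the shape operator up to sign. Rotate $X_2,X_3$ to be its eigenvectors, with eigenvalues $\ell\geq0$ and $-\ell$, and align $e_2,e_3$ with them. Let $s''=-\kappa s$, $s(0)=0$, $s'(0)=1$. Killing fields restrict to Jacobi fields, so $X_i=v_ie_i$ along $\gamma$, where
$$
v_1=ks,\qquad v_2=b(s'+\ell s),\qquad v_3=b(s'-\ell s).
$$

*The constants.* By Lemma 3 applied to $\pi$, the product $v_2v_3=b^2\big(1-(\kappa+\ell^2)s^2\big)$ is constant. Hence $\kappa=-\ell^2$, $v_2=be^{\ell t}$ and $v_3=be^{-\ell t}$.

The Koszul formula for Killing fields gives
$$
\langle\nabla_{e_2}X_1,e_3\rangle=\pm\frac{v_2^2+v_3^2-v_1^2}{2v_2v_3}.
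$$
Since $X_1$ is Killing, the derivative of the left side along $\gamma$ is $\pm R(e_0,X_1,e_2,e_3)$, which vanishes by (3). So the fraction is identically $1$, its value at $t=0$. Thus $v_1^2=(v_2-v_3)^2$, that is, $k=2b\ell$.

In particular $\ell>0$. The shape operator is thus a nonzero $C$-equivariant map from the normal plane, which rotates with speed $k$, to the trace-free symmetric endomorphisms of $T_pB$, which rotate with speed $2$. Hence $k=2$. Rescale so that $\ell=1$. Then $b=1$, and the metric is (T).

*The manifold.* Suppose a second non-principal orbit passes through $\gamma(t_0)$, with $t_0>0$. Then some element of $G$ reverses $\gamma$ at $t_0$, so $\gamma(2t_0)\in B$. This is impossible, because $X_1,X_2,X_3$ are independent at $\gamma(2t_0)$. So $M$ is the normal bundle of $B$, and simple connectivity gives $B=SU(2)/C$. Therefore $M=SU(2)\times_C\mathbb R^2$, with $k=2$ and the metric (T). This is Tsukada's example. ∎

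## 5. Complement: the manifold $\mathbb R\times S^3$

This section is independent of the proof above. On $\mathbb R\times S^3$ all orbits are three-spheres, so a connected effective $G$ is $SU(2)$, $U(2)$ or $SO(4)$. The statement of [VZ] fails for the first two. For $SO(4)$, the following proposition shows that $M$ is a round cylinder, which is symmetric.

**Proposition 5.** *If the metric $dt^2+\sum v_i(t)^2\eta_i^2$ on $\mathbb R\times SU(2)$ is curvature homogeneous, then the $v_i$ are constant.*

*Proof.* Put $m_i=(v_j^2+v_l^2-v_i^2)/(2v_jv_l)$. By the standard formulas for diagonal metrics (see [GVZ]), $\mathcal R$ preserves the plane spanned by $dt\wedge\eta_i$ and $\eta_j\wedge\eta_l$. In the normalized basis its entries are
$$
-\frac{v_i''}{v_i},\qquad\pm\frac{m_i'}{v_i},\qquad K_i=\frac{m_i-m_jm_l-v_j'v_l'}{v_jv_l}.
$$
So the blocks of $\mathcal R$ with respect to $\Lambda^+\oplus\Lambda^-$ are diagonal. Their entries are singular values up to sign, so all the displayed functions are constant.

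By the definition of $m_i$, the function $\varrho=(1-m_i^2)/v_i^2$ does not depend on $i$. Also, wherever $v_i$ is the smallest of the three functions,
$$
v_j'v_l'+K_iv_jv_l=m_i-m_jm_l=\frac{2v_i^2(v_j^2+v_l^2)-3v_i^4+(v_j^2-v_l^2)^2}{4v_i^2v_jv_l}\ge\frac14 .\tag{4}
$$

Each $v_i$ is positive on $\mathbb R$ with $v_i''/v_i$ constant, so it has one of three forms. Integrating $m_i'=\text{const}\cdot v_i$ shows how $\varrho$ behaves in each case, provided $\varrho\not\equiv0$.

- If $v_i$ is constant, then $\varrho$ is a polynomial.
- If $v_i=ae^{\delta t}$ with $\delta\ne0$, then $\varrho$ is a nonconstant polynomial in $e^{-\delta t}$.
- If $v_i=a\cosh\delta(t-t_0)$ with $\delta>0$, then $m_i=A+A'\sinh\delta(t-t_0)$ with $A,A'$ real. The poles of $\varrho$ in $\mathbb C$ are then exactly the zeros of $v_i$.

Suppose some $v_i$ is not constant. If $\varrho\not\equiv0$, the list shows that the $v_i$ are either exponentials decaying at the same end, which contradicts (4), or proportional to each other. If $\varrho\equiv0$, then $m_i=\pm1$, and one $v_i$ is the sum of the other two.

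In both remaining cases the $m_i$ are constant, and $v_i=a_ie^{\delta t}+b_ie^{-\delta t}$ with $a_i,b_i\ge0$ and a common $\delta>0$. Number the functions so that $v_2\le v_3$ everywhere and $v_1$ is the smallest at $t=0$. By (4),
$$
(K_1+\delta^2)v_2v_3-2\delta^2(a_2b_3+a_3b_2)=m_1-m_2m_3
$$
is a positive constant. So $v_2v_3$ is constant, and $v_2,v_3$ are exponentials with opposite exponents. This contradicts $v_2\le v_3$. ∎

**Remark.** In [VZ], general metrics are reduced to diagonal ones by a right translation depending on $t$. This diagonalizes the metrics on the orbits, but it introduces cross terms $dt\,\eta_i$, which cannot always be removed. For a metric $dt^2+\sum v_i^2\eta_i^2$, the normal to the orbits is a Ricci eigenvector. This fails for the diagonal action of $SO(3)$ on a product of two round two-spheres of different radii, which is curvature homogeneous. Sections 1–4 make no such reduction. As far as I know, it is open whether every complete $SU(2)$-invariant curvature homogeneous metric on $\mathbb R\times SU(2)$ is homogeneous.
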